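\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Squeezing the complement of a Legendrian barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Opshtein proved that the Legendrian lift of the skeleton of a degree $k$
polarization is a barrier, at scale $1/k$, in the prequantization bundle.
We give a short proof. A single contact flow takes any compact subset of the
complement of this lift, without decreasing the contact form, into a slab of
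height $1/k$ in the contactization of a Liouville manifold. There, Mohnke's
argument applies.
\end{abstract}

\maketitle

\section{Introduction}

A subset of a symplectic manifold may have no volume and still stand in the
way of every large object. Biran \cite{Bi} found the first such
\emph{barriers}: they are skeleta of polarizations of K\"ahler manifolds, and
they meet all sufficiently large symplectic balls. By the work of Donaldson
and Giroux \cite{Do,Gi2}, polarizations exist on all closed integral
symplectic manifolds. Opshtein and Schlenk \cite{OS} discovered a contact
counterpart in $S^3$, namely Legendrian graphs that a Legendrian knot without
short chords cannot avoid for long under the Reeb flow. Opshtein \cite{Op}
then extended this phenomenon to prequantization bundles. This note gives a
much shorter proof of his theorem. We begin with the setting.

Let $(N^{2n},\tau)$, $n\geq1$, be a closed connected integral symplectic
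manifold, $J$ a compatible almost complex structure, and $(\cl,\nabla)$ a
Hermitian line bundle with curvature $-2\pi i\tau$. A \emph{polarization of
degree $k$} is given by a section $\sigma$ of $\cl^k$ that vanishes
transversally and is quasi-holomorphic:
$|\nabla^{0,1}\sigma|\leq\kappa|\nabla^{1,0}\sigma|$ for some $\kappa<1$.
Off $\Sigma:=\sigma^{-1}(0)$, the formula
\[
\nabla\sigma=(d\ln|\sigma|-2\pi ik\lambda)\,\sigma
\]
defines a primitive $\lambda$ of $\tau$. The \emph{skeleton} $\Gamma_k$ is the
largest compact subset of $N\setminus\Sigma$ invariant under the Liouville
flow of $\lambda$. In \cite[\S4.3, \S6]{Op} the function $\ln|\sigma|$ is
Morse, and $\Gamma_k$ is the isotropic CW-complex whose cells are the stable
manifolds of this flow.

The \emph{prequantization bundle} $\pr:\cp\to N$ is the unit circle bundle of
$\cl^*$, with the connection form $\alpha$ induced by $\nabla$ (on this choice,
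see Remark \ref{r:conn}). Thus $d\alpha=\pr^*\tau$, the Reeb flow is
$x\mapsto e^{2\pi it}x$, and $\xi:=\ker\alpha$ is the horizontal distribution.
A \emph{Legendrian lift} of $\Gamma_k$ is a subset of $\cp$ that is a covering
space of $\Gamma_k$ under $\pr$ and is tangent to $\xi$ above each cell.
A time-dependent function $H$ on $\cp$ generates a contact isotopy $\Phi_H^t$,
whose velocity $X_t$ satisfies $\alpha(X_t)=H_t$. An \emph{$H$-chord} of length
$\ell$ from $S$ to $S'$ is a trajectory $(\Phi^t_H(p))_{0\le t\le\ell}$ that
starts in $S$ and ends in $S'$.

\begin{thm}[Opshtein \cite{Op}, for $k\geq 2$]\label{t:main}
Let $\Gamma_k$ be the skeleton of a polarization of degree $k\geq1$ of
$(N,\tau)$, and $\Lambda_k\subset\cp$ a connected component of a Legendrian
lift of $\Gamma_k$.
\begin{itemize}
\item The set $\Lambda_k$ is compact, and has exactly $k$ points, equally
spaced, above each point of $\Gamma_k$.
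\item Let $\Lambda\subset\cp$ be a closed Legendrian submanifold and
$H:\cp\times[0,1]\to[1,+\infty)$ a smooth function. If no $H$-chord of length
$\leq\frac1k$ goes from $\Lambda$ to $\Lambda_k$, then the sweep
\[
\Lambda\times[0,\tfrac1k]\longrightarrow\cp,\qquad (p,t)\longmapsto\Phi^t_H(p)
\]
is not an embedding.
\end{itemize}
In particular, for autonomous $H$, some $H$-chord of length $\leq\frac1k$ goes
from $\Lambda$ to $\Lambda_k$, or some non-constant one goes from $\Lambda$ to
itself.
\end{thm}

We deduce this from an embedding result. View $\sigma$ as the function
\[
g:\cp\to\C,\qquad g(x):=\langle x^{\otimes k},\sigma(\pr\,x)\rangle ,
\]
and put
\[
F:=g^{-1}\big((0,+\infty)\big),\qquad \Lambda_\sigma:=F\cap\pr^{-1}(\Gamma_k).
\]
The \emph{page} $F$ is a $k$-fold cover of $N\setminus\Sigma$, and we still
write $\lambda$ for the lifted Liouville form. We will see that $(F,\lambda)$
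is an open subset of the completion $\widehat F$ of a Liouville domain, and
that $\Lambda_k$ is a rotated copy of $\Lambda_\sigma$.

\begin{thm}\label{t:squeeze}
Every compact subset of $\cp\setminus\Lambda_\sigma$ has a neighbourhood $V$
with an embedding $\iota:V\to\widehat F\times(0,\frac1k)$ such that
\[
\iota^*(\lambda+dz)=m\,\alpha\qquad\text{for some function } m\geq1 .
\]
\end{thm}

The Morse condition serves only to give a meaning to the words ``Legendrian
lift''. With $\Lambda_\sigma$ in place of $\Lambda_k$, both theorems are proved
below without it.

The proof in \cite{Op} compactifies half of the symplectization of $\cp$ into
a sphere bundle with a degenerate $2$-form. It builds a polarization there,
computes its critical points and stable manifolds, tames its Liouville form,
applies Biran's decomposition, and ends by stretching the neck in a ruled
manifold. None of these steps appears here. Theorem \ref{t:squeeze} comes from
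one differential inequality, and the only deep result we use is Chekanov's
bound on displacement energy \cite{Ch}. Some input of this kind is
unavoidable: for $k\geq2$, Theorem \ref{t:main} applied above a small Darboux
ball of $N\setminus\Gamma_k$ shows that $\R^{2n}$ has no closed exact
Lagrangian submanifold.

Several of our ideas are borrowed. Turning a sweep into a Lagrangian
submanifold and applying Chekanov's theorem to it is Mohnke's method \cite{Mo}.
Combining his construction with an embedding of the complement of the barrier
into something thin is the strategy of \cite{OS,Op}. The argument of $g$
defines an open book in the sense of Giroux \cite{Gi1}; see \cite{CDK} for open
books on prequantization bundles. Contact flows that compress the complement of
the skeleton of one page towards the skeleton of another are known from
Courte--Massot \cite[Proposition 3.5]{CM} and Hedicke--Shelukhin
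\cite[Lemma 2.7]{HS}, and ours is of this type. What we add is a choice of the
flow (Lemma \ref{l:f}) whose conformal factor obeys a sharp bound (Lemma
\ref{l:factor}). This bound produces the constant $\frac1k$. For other recent
existence results on chords, see Shelukhin \cite{Sh} on the chord conjecture in
prequantization bundles, and Rabah \cite{Ra} on chords from a Legendrian to
itself or to a fixed link.

\medskip
\noindent{\bf Organization of the paper.}
Sections \ref{s:ex} and \ref{s:idea} are illustrative and are not used later.
Section \ref{s:prelim} recalls Chekanov's theorem and Mohnke's argument. Section
\ref{s:f} constructs the contact vector field and identifies $\Lambda_k$.
Theorems \ref{t:squeeze} and \ref{t:main} are proved in Sections
\ref{s:squeeze} and \ref{s:proof}.

\medskip
\noindent{\bf Notation and convention.}
\begin{itemize}
\item The Liouville field $Z$ of $\lambda$ is defined by
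$d\lambda(Z,\cdot)=\lambda$, and $\varphi^t$ is its flow. Since
$(\varphi^t)^*\lambda=e^t\lambda$ and $\lambda(Z)=0$, for any smooth map $w$
into a completed Liouville domain and any positive function $\rho$ on its
source,
\begin{equation}\label{e:scale}
\big(\varphi^{\ln\rho}(w)\big)^*\lambda=\rho\,w^*\lambda .
\end{equation}
\item We put $\beta:=2\pi k\,\alpha$ and call $R$ its Reeb field. For
$h:\cp\to\R$, the field $Y_h\in\xi$ is defined by $d\beta(Y_h,\cdot)=-dh$ on
$\xi$. The contact field $X_h:=hR+Y_h$ satisfies
$L_{X_h}\beta=(R\cdot h)\beta$.
\item For a complex function $f=a+ib$ on $\cp$, we put
$D(f):=d\beta(Y_a,Y_b)=-Y_b\cdot a$. By the chain rule,
$D(\Psi\circ f)=(\det d\Psi\circ f)\,D(f)$ for any smooth $\Psi:\C\to\C$.
\end{itemize}

\section{Examples}\label{s:ex}

For $N=\C P^n$ and $\cl=\mathcal O(1)$, the bundle $\cp$ is the unit sphere of
$\C^{n+1}$, and a holomorphic $\sigma$ corresponds to a homogeneous polynomial
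$g$ of degree $k$.

If $g=z_0^2+\dots+z_n^2$, then $\Gamma_2=\R P^n$ \cite{Bi} and
$\Lambda_\sigma$ is the real sphere $\cp\cap\R^{n+1}$. Its rotated copies
$e^{2\pi it}\Lambda_\sigma$, $0\leq t<\frac12$, are pairwise disjoint. So the
constant $\frac1k$ cannot be lowered in either theorem.

If $g=z_0$, then $\Gamma_1$ is a point. This case is set aside in
\cite[\S3]{Op}, where $\Lambda_1$ is taken to be the whole Hopf fibre. With the
definition above $\Lambda_1$ is a single point, and degree one needs no special
treatment.

\section{Idea of proof}\label{s:idea}

Consider first the circle $\R/2\pi\Z$, with the form $d\theta$ and the
``barrier'' $\{\theta=0\}$. The field $\sin\theta\,\partial_\theta$ pushes the
complement of the barrier towards $\theta=\pi$. Along its flow, $a=\cos\theta$
satisfies $\dot a=-(1-a^2)$, and the time $s$ map sends $d\theta$ to
$Q_s\,d\theta$, where $Q_s$ is the Poisson kernel
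\begin{equation}\label{e:poisson}
Q_s(\theta):=\frac1{\cosh s+\cos\theta\,\sinh s},\qquad
\int_0^{2\pi}Q_s\,d\theta=2\pi .
\end{equation}

On $\cp$ we have an angle $\theta=\arg g$, and $d\theta$ has integral $2\pi$
along Reeb segments of $\alpha$-length $\frac1k$. This angle is undefined above
$\Sigma$, so we replace $e^{i\theta}$ by a smooth function $a+ib$ and follow
the contact flow of $b$. Because $\Sigma$ is symplectic, this can be done so
that $\dot a\leq-(1-a^2)$. Every point outside $\Lambda_\sigma$ then ends up in
$\{a<0\}$, which is the product of the page with an interval. The same
inequality shows that the transported contact form is at most $Q_s$ times the
original one there. Taking $\int Q_s\,d\theta$ as a new height function gives
the slab.

\section{Technical preliminaries}\label{s:prelim}

\subsection{Displacement energy}
Chekanov's theorem bounds the displacement energy of a closed Lagrangian
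submanifold from below by the least area of a non-constant holomorphic disc or
sphere. We need the following special case.

\begin{theorem}[Chekanov \cite{Ch}]\label{t:ch}
Let $L$ be a closed Lagrangian submanifold of a geometrically bounded
symplectic manifold $(M,\omega)$, with $\omega(\pi_2(M,L))\subset c\Z$ for some
$c>0$. If the time one map of a compactly supported Hamiltonian $G:M\to\R$
sends $L$ off itself, then $\max G-\min G\geq c$.
\end{theorem}

It applies to $M=W\times\R^2$ when $W$ is the completion of a Liouville domain.

\subsection{Embedded sweeps in a slab}
The next statement is a version of Mohnke's argument \cite{Mo}.

\begin{proposition}\label{p:slab}
Let $(W^{2n},\lambda)$ be the completion of a Liouville domain, $\Lambda$ a
closed $n$-manifold, and $e:\Lambda\times[0,T]\to W\times(0,A)$ an embedding
such that $e^*(\lambda+dz)=h\,dt$ for a function $h\geq1$. Then $T<A$.
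\end{proposition}

\begin{proof}
Write $e=(w,z)$ and choose $A'<A$ larger than $\max z$. For $(p,t,r)$ in
$\Lambda\times[0,T]\times(0,1]$, put $\rho:=r/h(p,t)\in(0,1]$ and
\[
E(p,t,r):=\big(\varphi^{\ln\rho}(w(p,t)),\,z(p,t),\,\rho\big)\in W\times\R^2 .
\]
The map $E$ is an embedding, being $(e,\rho)$ followed by a diffeomorphism of
$W\times\R\times(0,+\infty)$. By \eqref{e:scale},
\[
E^*(\lambda+\rho\,dz)=\rho\,e^*(\lambda+dz)=r\,dt .
\]
Given $0<c<T$, let $\gamma\subset(0,T)\times(0,1)$ be an embedded circle that
encloses area $c$. Then $L:=E(\Lambda\times\gamma)$ is a closed Lagrangian
submanifold for $d(\lambda+\rho\,dz)$, and the periods of $\lambda+\rho\,dz$ on
$L$ lie in $c\Z$. By Stokes' theorem, so do the areas of discs with boundary on
$L$.

The Hamiltonian $z$ translates the coordinate $\rho$ at unit speed, so its time
one map displaces $L\subset\{0<\rho\leq1\}$. The trace of $L$ under this motion
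is a compact subset of $\{0<z<A'\}$. Let $\chi$ be a $[0,1]$-valued function
with compact support in $\{0<z<A'\}$, equal to $1$ near this trace. Then
$G:=\chi z$ still displaces $L$, and $0\leq G\leq A'$. Theorem \ref{t:ch} gives
$c\leq A'$. As $c<T$ was arbitrary, $T\leq A'<A$.
\end{proof}

\section{A contact vector field on $\cp$}\label{s:f}

\subsection{A normalized defining function}
By the definition of $g$, we have $R\cdot g=ig$, and
$dg(v)=\langle x^{\otimes k},\nabla_{\pr_*v}\sigma\rangle$ for $v\in\xi_x$.
So $\theta:=\arg g$ satisfies $d\theta(R)=1$, and
$d\theta=-2\pi k\,\pr^*\lambda$ on $\xi$. In other words,
\begin{equation}\label{e:beta}
\beta=d\theta+2\pi k\,\pr^*\lambda\qquad\text{on }\{g\neq0\}.
\end{equation}

\begin{lemma}\label{l:f}
There is a smooth function $f=a+ib:\cp\to\C$, the product of $g$ with a
positive function, such that
\[
R\cdot f=if,\qquad |f|\leq1,\qquad D(f)\geq1-|f|^2 .
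\]
\end{lemma}

\begin{proof}
We first check that $D(g)>0$ where $g=0$, which is Donaldson's observation
\cite{Do} that $\Sigma$ is symplectic. Lift $J$ to $\xi$ and use the metric
$d\beta(\cdot,J\cdot)$. Let $v_1,v_2\in\xi$ be the gradients of the real and
imaginary parts of $\ell:=dg|_\xi$. Then $Y_{\mathrm{Re}\,g}=Jv_1$ and
$Y_{\mathrm{Im}\,g}=Jv_2$, while the real parts of $\ell^{1,0}$ and
$\ell^{0,1}$ have gradients $\frac12(v_1-Jv_2)$ and $\frac12(v_1+Jv_2)$. Hence,
in operator norms,
\[
D(g)=\langle Jv_1,v_2\rangle=|\ell^{1,0}|^2-|\ell^{0,1}|^2
\geq(1-\kappa^2)\,|\ell^{1,0}|^2 .
\]
This is positive where $g=0$, because $\ell\neq0$ there by transversality.

By compactness, there is $\eps>0$ with $D(g)\geq\eps^2$ on $\{|g|\leq\eps\}$.
So $g_1:=g/\eps$ satisfies $D(g_1)\geq1$ on $\{|g_1|\leq1\}$. Let
$u(r):=e^{-r/(1-r)}$ for $0\leq r<1$ and $u(r):=0$ for $r\geq1$. This function
is smooth, $-u'\geq u$, and $(1-u(r))/r$ is smooth and positive on
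$[0,+\infty)$. Put
\[
f:=\Psi\circ g_1,\qquad
\Psi(\zeta):=\Big(\frac{1-u(|\zeta|^2)}{|\zeta|^2}\Big)^{1/2}\zeta .
\]
The map $\Psi$ commutes with rotations, so $R\cdot f=if$. Since
$|\Psi(\zeta)|^2=1-u(|\zeta|^2)$, we have $|f|\leq1$ and
$\det d\Psi(\zeta)=-u'(|\zeta|^2)$. Therefore
\[
D(f)=-u'(|g_1|^2)\,D(g_1)\geq u(|g_1|^2)=1-|f|^2 ,
\]
both sides being zero where $|g_1|\geq1$.
\end{proof}

From now on $X:=X_b$. Note that $f=|f|e^{i\theta}$ and $F=\{b=0,\ a>0\}$. The
field $Z$ on $F$ is the lift of the Liouville field of $N\setminus\Sigma$.

\begin{lemma}\label{l:X}
The contact vector field $X$ satisfies:
\begin{itemize}
\item[(i)] $L_X\beta=a\beta$;
\item[(ii)] $X\cdot a\leq-(1-a^2)$;
\item[(iii)] $X=aZ$ at the points of $F$.
\end{itemize}
\end{lemma}

\begin{proof}
The equation $R\cdot f=if$ reads $R\cdot a=-b$ and $R\cdot b=a$. This gives
(i), and also
\[
X\cdot a=-b^2-D(f)\leq-b^2-(1-a^2-b^2)=-(1-a^2).
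\]
At a point of $F$ we have $b=0$, so $X=Y_b$, and $db=a\,d\theta$. By
\eqref{e:beta}, $\beta(Z)=0$ and
$d\beta(Z,\cdot)=2\pi k\,\pr^*\lambda=\beta-d\theta$. So $aZ\in\xi$ and
$d\beta(aZ,\cdot)=-db$ on $\xi$, which means $aZ=Y_b$.
\end{proof}

\subsection{The page and its skeleton}\label{s:page}
By (ii) and (iii), $Z\cdot a\leq-(1-a^2)$ on $F$. Hence the compact set
$F_0:=F\cap\{a\geq\frac12\}$ is a Liouville domain, and the backward flow of
$Z$ is defined for all times and brings each point of $F$ into $F_0$. Following
the flow lines, we can thus retract $F$ onto $F_0$, and identify $(F,\lambda)$
with an open subset of the completion $\widehat F$ of $F_0$.

The same inequality shows that an orbit through a point with $a<1$ leaves every
compact subset of $F$. So all compact invariant subsets of $F$ lie in $F_0$.
The largest one is the preimage $\Lambda_\sigma$ of $\Gamma_k$, whence
\begin{equation}\label{e:skel}
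\Lambda_\sigma=\bigcap_{t\geq0}\varphi^{-t}(F_0).
\end{equation}

\begin{proposition}\label{p:lift}
The set $\Lambda_\sigma$ is compact and connected, and has $k$ equally spaced
points above each point of $\Gamma_k$. In the Morse case it is a Legendrian
lift of $\Gamma_k$, and every connected component of a Legendrian lift equals
$\Lambda_{\sigma'}$ for some $\sigma'=e^{-i\theta_0}\sigma$, $\theta_0\in\R$.
\end{proposition}

\begin{proof}
The description of the fibres follows from
$g(e^{2\pi it}x)=e^{2\pi ikt}g(x)$. The set $\Sigma$ is not empty, since $\tau$
is not exact, and $N\setminus\Sigma$ is connected. Along a meridian of
$\Sigma$, the section $\sigma$ has winding number $\pm1$, so this meridian
permutes the $k$ sheets of $F$ cyclically. Hence $F$ is connected, and so is
its retract $F_0$. By \eqref{e:skel}, $\Lambda_\sigma$ is a decreasing
intersection of compact connected sets, so it is compact and connected.

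The cells of $\Gamma_k$ are isotropic and tangent to $Z$, so
$\lambda=\tau(Z,\cdot)$ vanishes on them. By \eqref{e:beta}, a lift of a cell
is tangent to $\xi$ if and only if $\theta$ is constant on it. In particular
$\Lambda_\sigma$ is a Legendrian lift. A component $C$ of any Legendrian lift
consists of countably many lifted cells, so $\theta(C)$ is countable and
connected, hence a point $\theta_0$. Thus $C\subset\Lambda_{\sigma'}$. Both
sets are connected covering spaces of $\Gamma_k$, so they are equal.
\end{proof}

\section{Squeezing into a slab}\label{s:squeeze}

Let $\psi_s$ be the flow of $X$, which is complete since $\cp$ is closed. For
$x\in\cp$, write $a_s:=a(\psi_s(x))$.

\begin{lemma}\label{l:escape}
For every compact $K\subset\cp\setminus\Lambda_\sigma$, there is $s>0$ such
that $\psi_s(K)\subset\{a<0\}$.
\end{lemma}

\begin{proof}
Let $x\in K$. If $a_s=1$ for all $s\geq0$, the forward orbit of $x$ stays in
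$\{f=1\}\subset F_0$. By Lemma \ref{l:X}(iii) it is then an orbit of $Z$, and
\eqref{e:skel} gives $x\in\Lambda_\sigma$, which is excluded. So $a_{s_0}<1$
for some $s_0\geq0$. By Lemma \ref{l:X}(ii), $a_s$ is non-increasing, and after
time $s_0$ it decreases at rate at least $1-a_{s_0}^2$ as long as it is
non-negative. So it becomes negative and remains so. The open sets
$\psi_s^{-1}\{a<0\}$ therefore increase with $s$ and cover $K$, and one of them
contains $K$.
\end{proof}

\begin{lemma}\label{l:factor}
For all $s\geq0$, we have $\psi_s^*\alpha=m_s\alpha$ with
$m_s\geq\cosh s+a_s\sinh s$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:X}(i), $m_0=1$ and $\dot m_s=a_sm_s$. By Lemma \ref{l:X}(ii),
\[
\frac{d}{ds}\,\frac{\cosh s+a_s\sinh s}{m_s}
=\frac{\sinh s}{m_s}\,\big(1-a_s^2+\dot a_s\big)\leq0 .
\]
The quotient equals $1$ at $s=0$, so it is at most $1$ afterwards.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:squeeze}]
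Let $K\subset\cp\setminus\Lambda_\sigma$ be compact. Fix $s$ as in Lemma
\ref{l:escape}, and put $U:=\{a<0\}$ and $V:=\psi_s^{-1}(U)\supset K$. Since
$R\cdot f=if$, the flow of $R$ identifies $U$ with
$F\times(\frac\pi2,\frac{3\pi}2)$, the second coordinate being $\theta$. In
these coordinates $\alpha=\lambda+\frac{d\theta}{2\pi k}$ by \eqref{e:beta}.
With $Q_s$ as in \eqref{e:poisson}, define
\[
j(w,\theta):=\Big(\varphi^{\ln Q_s(\theta)}(w),\
\frac1{2\pi k}\int_0^\theta Q_s(\vartheta)\,d\vartheta\Big).
\]
As $Q_s$ is positive with total integral $2\pi$, this is an embedding of $U$
into $\widehat F\times(0,\frac1k)$. By \eqref{e:scale},
$j^*(\lambda+dz)=Q_s(\theta)\,\alpha$. On $U$ we have $\cos\theta<0$, hence
$a=|f|\cos\theta\geq\cos\theta$. Lemma \ref{l:factor} therefore gives
$m_s\geq1/Q_s(\theta\circ\psi_s)$ on $V$. So $\iota:=j\circ\psi_s$ satisfies
\[
\iota^*(\lambda+dz)=m\,\alpha,\qquad m:=Q_s(\theta\circ\psi_s)\,m_s\geq1 .
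\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

Multiplying $\sigma$ by a unit complex number changes neither $\lambda$ nor
$\Gamma_k$. By Proposition \ref{p:lift}, we may thus assume that
$\Lambda_k=\Lambda_\sigma$, and the first bullet holds.

Suppose that the sweep $e(p,t):=\Phi_H^t(p)$ is an embedding of
$\Lambda\times[0,\frac1k]$ whose image $K$ misses $\Lambda_k$. Each
$\Phi^t_H(\Lambda)$ is Legendrian, so $e^*\alpha=H_t(e)\,dt$. Let $\iota$ be
given by Theorem \ref{t:squeeze} for $K$. Then $\iota\circ e$ embeds
$\Lambda\times[0,\frac1k]$ into $\widehat F\times(0,\frac1k)$, and
\[
(\iota\circ e)^*(\lambda+dz)=m(e)\,H_t(e)\,dt,\qquad m(e)\,H_t(e)\geq1 .
\]
Proposition \ref{p:slab} gives $\frac1k<\frac1k$. This contradiction proves the
second bullet.

Finally, $e$ is always an immersion, because $H>0$. If it is not an embedding,
then $e(p,t)=e(p',t')$ for some $t<t'$. For autonomous $H$ this reads
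$\Phi_H^{t'-t}(p')=p$, which is a chord from $\Lambda$ to itself of length
$t'-t\in(0,\frac1k]$. \qed

\begin{remark}
For $k\geq2$, the chord to $\Lambda_k$ can also be required to have positive
length. Indeed, if the sweep is embedded and meets $\Lambda_k$ only at $t=0$,
then for small $\eps>0$ the sweep over $[\eps,\frac1k+\eps]$ is embedded and
misses $\Lambda_k$. The same contradiction follows.
\end{remark}

\begin{remark}\label{r:conn}
The first bullet requires the holonomy of $\alpha$ along $\Gamma_k$ to lie in
$\Z/k\Z$, which is arranged in \cite[\S4.3]{Op} by adjusting the connection.
Our setting covers every such choice. Indeed, let $(\cl',\nabla')$ have
curvature $-2\pi i\tau$ and holonomy in $\Z/k\Z$ along $\Gamma_k$. The bundle
$\cl'^k\otimes\cl^{-k}$ is flat. Its holonomy along $\Gamma_k$ is trivial,
since $\sigma/|\sigma|$ is parallel there. Every loop of $N$ can be pushed off
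$\Sigma$ and then into $\Gamma_k$, so $\cl'^k$ and $\cl^k$ are isomorphic as
Hermitian bundles with connection. Thus $\sigma$ is also a section of
$\cl'^k$, with the same $\lambda$ and $\Gamma_k$, and the proof applies to
$\cl'$.
\end{remark}

\end{document}
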